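\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\np}[1]{\langle #1\rangle}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title[Semi-positivity under a fiberwise hypothesis]
{On twisted Kawamata's semi-positivity under a fiberwise hypothesis}
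\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gongyo and Takayama proved Kawamata's semi-positivity theorem for fibrations twisted by a divisor $M$ having a semi-positive metric with zero Lelong numbers on the whole total space. We prove that the moduli part is nef as soon as $M$ is nef and is semi-positive, in a weak sense, on general fibers. Nefness of $M$ alone does not suffice. The proof rests on an analytic version of the theory of nef and abundant divisors, valid for all nef classes on compact K\"ahler manifolds. We deduce a fiberwise criterion for finite generation of generalized canonical rings.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\BC$. We call a $\BQ$-divisor \emph{Lelong-zero} if it carries a singular Hermitian metric whose local weights are plurisubharmonic (psh) and have Lelong number zero at every point. A subset of a manifold is \emph{non-null} if it is not contained in a set of Lebesgue measure zero. We write $\nd$ for the numerical dimension.

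Gongyo and Takayama \cite{GT} extended Kawamata's semi-positivity theorem \cite{K98} to fibrations twisted by a divisor which is Lelong-zero on the total space. Our main theorem asks for metrics only on fibers.

\begin{thm}[Semi-positivity under a fiberwise hypothesis]\label{main}
Let $f:X\to Y$ be a surjective morphism with connected fibers from a quasi-smooth projective variety to a smooth projective variety. Let $P=\sum P_j$ and $Q=\sum Q_l$ be reduced divisors on $X$ and $Y$, and let $D$, $M$ and $L$ be $\BQ$-divisors, such that
\begin{itemize}
\item[(1)] $f:(X,P)\to(Y,Q)$ is toroidal and equi-dimensional, $f^{-1}(Q)\subset P$, and $f$ is smooth over $Y\setminus Q$;
\item[(2)] $D=\sum d_jP_j$ with $d_j<1$, negative values being allowed;
\item[(3)] $f_*\CO_X(\lceil -D\rceil)$ has rank one;
\item[(4)] $K_X+D+M\sim_\BQ f^*(K_Y+L)$.
\end{itemize}
Write $f^*Q_l=\sum_j w_{lj}P_j$, and define the moduli part by
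$$
M_Y=L-\sum_l\delta_lQ_l,\qquad
\delta_l=\max_{f(P_j)=Q_l}\frac{d_j+w_{lj}-1}{w_{lj}}.
$$
Suppose that $M$ is nef, and that one of the following holds for all $y$ in some non-null subset of $Y\setminus Q$:
\begin{itemize}
\item[(A)] $M|_{X_y}$ is metrically abundant (see \ref{remA}); for example, it is Hermitian semi-positive;
\item[(B)] $M|_{X_y}$ is Lelong-zero and $\nd(M|_{X_y})\le1$.
\end{itemize}
Then $M_Y$ is nef. The same is true if $M$ is the sum of such a divisor and a Lelong-zero $\BQ$-divisor on $X$.
\end{thm}

\begin{rem}\label{remA}
We say that a nef class $\alpha$ on a compact K\"ahler manifold is \emph{metrically abundant} if it contains a closed positive current $T$ whose non-pluripolar power $\np{T^{\nd(\alpha)}}$ is not zero. This holds if $\alpha$ contains a smooth semi-positive form or a positive current with bounded potentials, and it holds if $\alpha$ is big. It also holds for a nef divisor with $\kappa=\nd$, by taking the Fubini--Study current of a large multiple. In (A), the currents on different fibers need not be related, and they may have positive Lelong numbers.
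\end{rem}

In relative dimension at most two, a nef divisor on a fiber is big or has $\nd\le1$. So in this case the hypothesis of \cite{GT} is needed only on the fibers.

\begin{cor}\label{dim2}
Assume {\rm(1)--(4)} and $\dim X-\dim Y\le2$. If $M$ is nef and $M|_{X_y}$ is Lelong-zero for a non-null set of $y$, then $M_Y$ is nef.
\end{cor}

Example \ref{ex1} shows that the fiberwise hypothesis cannot be dropped, already in relative dimension two. Example \ref{ex2} shows that $M_Y$ need not be Lelong-zero, so that nefness is the right conclusion.

Let us compare \ref{main} with earlier results. If the horizontal part of $D$ is effective, then nefness of $M$ suffices, by \cite{Fil}, \cite{FiS}, \cite[Theorem 11.4.4]{CHLX}; see \cite{HP}, \cite{Ha} for the analytic setting. For $D$ with negative horizontal coefficients, the algebraic methods of \cite{Fil}, \cite{FiS} treat relatively semi-ample $M$, which is a special case of (A). The analytic results \cite{GT}, \cite{HP}, \cite{FT}, the last of which concerns direct images of any rank, all start from a semi-positive metric on the total space. The last sentence of \ref{main} includes the nefness statement of \cite{GT}. We use \cite{GT} in the proof, and our task is to construct a metric to which it applies. This is done in two theorems, which hold for transcendental classes.

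\begin{thm}[=Theorem \ref{abs}]\label{abs-intro}
Let $\alpha$ be a metrically abundant nef class on a compact K\"ahler manifold $(X,\w)$ of dimension $N$, and put $k=\nd(\alpha)$. Then a current $T\in\alpha$ with minimal singularities satisfies $\int_X\np{T^k}\wedge\w^{N-k}=\alpha^k\cdot\w^{N-k}$, and all its Lelong numbers vanish.
\end{thm}

\begin{thm}[=Theorems \ref{relA} and \ref{relB}]\label{rel-intro}
Let $f:X\to Y$ be a surjective holomorphic map with connected fibers between compact K\"ahler manifolds. Let $\alpha$ be a nef class on $X$ satisfying {\rm(A)} or {\rm(B)} on a non-null set of smooth fibers. Then, for every K\"ahler form $\w_Y$ on $Y$, the class $\alpha+\{f^*\w_Y\}$ contains a closed positive current all of whose Lelong numbers vanish.
\end{thm}

For a nef divisor with $\kappa=\nd$, the vanishing in \ref{abs-intro} follows from the work of Kawamata \cite{K85} and Mourougane--Russo \cite{MR}. For nef and big classes both assertions are known; see \cite{BEGZ}, \cite{Bo04}. In our situation there may be no sections and no volume. We use Monge--Amp\`ere equations instead, combined with pointwise inequalities in the manner of Demailly--P\u{a}un \cite{DP} and Popovici \cite{Po}.

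The criterion of \cite{GT} for finite generation becomes fiberwise as well.

\begin{thm}[=Theorem \ref{fg}]
The generalized canonical ring of a projective generalized klt $\BQ$-pair is finitely generated if the nef part satisfies {\rm(A)} or {\rm(B)} on a non-null set of fibers of the Iitaka fibration.
\end{thm}

One case is left open. We do not know whether the bound $\nd\le1$ can be removed from (B), that is, whether \ref{dim2} holds in every relative dimension. A counterexample would require fibers on which $M$ is Lelong-zero but not metrically abundant, with $2\le\nd(M|_{X_y})<\dim X_y$.

\section{Preliminary}

\subsection{Algebraic preliminary}

On a normal projective variety, a $\BQ$-Cartier divisor is Lelong-zero if and only if its pull-back to a resolution is Lelong-zero. Indeed, psh weights descend from a resolution to a normal variety, and the condition does not depend on the resolution \cite[\S2.2]{GT}. A sum of Lelong-zero divisors is Lelong-zero. We shall apply the following two results.

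\begin{thm}[{\cite[Theorem 1.1]{GT}}]\label{GT1}
Assume {\rm(1)--(4)} of \ref{main}. If $M$ is Lelong-zero, then $M_Y$ is Lelong-zero, and hence nef.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{GT}}]\label{GT2}
Let $(X,B)$ be a klt $\BQ$-pair with $X$ smooth and projective, and let $M$ be a Lelong-zero $\BQ$-divisor on $X$. Then the section ring of any Cartier multiple of $K_X+B+M$ is finitely generated.
\end{thm}

\subsection{Analytic preliminary}

Let $(X,\w)$ be a connected compact K\"ahler manifold of dimension $N$. In intersection numbers, $\w$ also stands for its class. For a smooth closed real $(1,1)$-form $\theta$, we denote by $\PSH(\theta)$ the set of $\theta$-psh functions which are not identically $-\infty$. Lelong numbers are written $\nu(T,x)$. We need the following facts on closed positive $(1,1)$-currents.

\smallskip
(P1) \cite[\S1]{BEGZ}. The non-pluripolar product $\np{T_1\wedge\dots\wedge T_p}$ is a closed positive current and charges no pluripolar set. It is symmetric and multilinear, and smooth factors can be taken out of the bracket. It is local in the plurifine topology. In particular, on the set $\{u>v\}$, a factor $\theta+dd^c\max(u,v)$ can be replaced by $\theta+dd^cu$. For $T=\theta+dd^cu$ one has
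$$
\np{T}=\mathbf 1_{\{u>-\infty\}}T,\qquad \np{T^N}\ge T_\ac^N,
$$
where $T_\ac$ is the absolutely continuous part. (The inequality follows from convolution and Fatou's lemma for bounded potentials, and by truncation in general.)

\smallskip
(P2) \cite{WN}, \cite[Theorem 1.1]{DDL18}. The mass $\int_X\np{T_1\wedge\dots\wedge T_N}$ does not decrease if each $T_i$ is replaced by a less singular current in its class. Suppose that all the classes $\alpha_i=\{T_i\}$ are nef. Adding $\ep\w$ and comparing with K\"ahler forms, we obtain
\begin{equation}\label{mono}
\int_X\np{T_1\wedge\dots\wedge T_N}
\le\alpha_1\cdot\{\np{T_2\wedge\dots\wedge T_N}\}
\le\alpha_1\cdots\alpha_N .
\end{equation}
The first inequality is an equality if $\alpha_1$ is K\"ahler and $T_1$ has bounded potentials.

\smallskip
(P3) \cite[Theorem A]{GZ}. Let $\beta$ be a K\"ahler class. Every positive measure of mass $\beta^N$ which charges no pluripolar set equals $\np{S^N}$ for some closed positive $S\in\beta$. For a smooth positive volume form, $S$ is a K\"ahler form \cite{Yau}.

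\smallskip
(P4) \cite{Di}, \cite[Proposition 1.11]{BEGZ}. If $\np{S^N}=c\np{T^N}$ for a constant $c>0$, then $\np{S\wedge T^{N-1}}\ge c^{1/N}\np{T^N}$.

\smallskip
(P5) \cite[Lemma 4.3]{DDL21}. Let $\beta=\{\theta\}$ be a K\"ahler class, and let $u\le v$ belong to $\PSH(\theta)$ with $v$ bounded. If $b>1$ and $\int_X\np{(\theta+dd^cu)^N}>(1-b^{-N})\beta^N$, then
$$
u\ge b^{-1}w+(1-b^{-1})v\quad\text{for some }w\in\PSH(\theta).
$$
The Lelong numbers of such $w$ are at most $C\beta\cdot\w^{N-1}$, where $C$ depends only on $(X,\w)$. Hence every closed positive $T\in\beta$ satisfies
\begin{equation}\label{lelong}
\nu(T,x)\le C\,(\beta\cdot\w^{N-1})
\Big(1-\frac{\int_X\np{T^N}}{\beta^N}\Big)^{1/N}\qquad(x\in X).
\end{equation}
See \cite{Vu} for estimates of this kind.

\smallskip
(P6) \cite{D92}, \cite[Theorem 3.2]{DP}. For a closed positive $T$ there are closed currents $T_j\in\{T\}$ with $T_j\ge-\delta_j\w$ and $\delta_j\to0$, such that $T_j$ is smooth outside an analytic set $Z_j\subset\{x;\ \nu(T,x)>0\}$, and $\nu(T_j,x)\to\nu(T,x)$ for all $x$.

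\begin{notation}\label{nota}
Let $\alpha=\{\theta\}$ be nef. For $0\le\ep\le1$ put $\alpha_\ep=\alpha+\ep\w$, $\theta_\ep=\theta+\ep\w$ and
$$
V_\ep=\sup\{u\in\PSH(\theta_\ep);\ u\le0\}\in\PSH(\theta_\ep),\qquad V=V_0 .
$$
The function $V_\ep$ is bounded for $\ep>0$. It decreases to $V$ at every point as $\ep\downarrow0$, because the limit is $\theta$-psh and lies between $V$ and $0$. The current $T_{\min}=\theta+dd^cV$ has minimal singularities.
\end{notation}

\begin{dfn}
Let $k=\nd(\alpha)=\max\{j;\ \alpha^j\cdot\w^{N-j}>0\}$. For a closed positive current $T=\theta+dd^cu$ we put
$$
\mu_u=\frac{\np{T^k}\wedge\w^{N-k}}{\alpha^k\cdot\w^{N-k}},\qquad
\fm(T)=\fm(u)=\mu_u(X)\in[0,1].
$$
\end{dfn}

By (P2), $\alpha$ is metrically abundant if and only if $\fm(T_{\min})>0$. By \eqref{mono}, $\np{T^j}=0$ for $j>k$. Expanding in $\ep$, we therefore get
\begin{equation}\label{tv}
\frac{\np{(T+\ep\w)^N}}{\alpha_\ep^N}\longrightarrow\mu_u
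\quad\text{in total variation as }\ep\to0 .
\end{equation}

\section{Non-pluripolar mass}

\subsection{Basic estimate: A single manifold}

We use the notation of \ref{nota}.

\begin{thm}\label{abs}
If $\alpha$ is metrically abundant, then $\fm(T_{\min})=1$, and $\nu(T_{\min},x)=0$ for all $x\in X$.
\end{thm}

\begin{proof}
Put $T=T_{\min}$. The second assertion follows from the first one: apply \eqref{lelong} to $T+\ep\w\in\alpha_\ep$ and use \eqref{tv}. The first assertion is trivial for $k=0$, so let $k\ge1$. We put
$$
c=\fm(T)\in(0,1],\qquad \lambda=\np{T^k}\wedge\w^{N-k},\qquad \ell=\lambda(X)>0 .
$$

\smallskip
{\it Step 1. A Monge--Amp\`ere equation.}
Let $T_\ep=T+\ep\w$ and $c_\ep=\int_X\np{T_\ep^N}/\alpha_\ep^N$, so that $c_\ep\to c$. By (P3) there is a closed positive current $S_\ep=\theta_\ep+dd^cu_\ep$ with $\sup u_\ep=0$ and
$$
\np{S_\ep^N}=c_\ep^{-1}\np{T_\ep^N}.
$$
Consider the measures $\sigma_{\ep,j}=\np{S_\ep\wedge T^j}\wedge\w^{N-1-j}$ for $0\le j\le N-1$. By (P4),
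$$
\sum_j\binom{N-1}{j}\ep^{N-1-j}\sigma_{\ep,j}
=\np{S_\ep\wedge T_\ep^{N-1}}
\ge c_\ep^{-1/N}\binom Nk\ep^{N-k}\lambda .
$$
By \eqref{mono}, the masses of the $\sigma_{\ep,j}$ are bounded, and $\sigma_{\ep,j}=0$ for $j>k$. If $k<N$, then \eqref{mono} also gives
$$
\sigma_{\ep,k}(X)\le\alpha_\ep\cdot\{\np{T^k}\}\cdot\w^{N-1-k}
\le\alpha^{k+1}\cdot\w^{N-1-k}+\ep\ell=\ep\ell .
$$
We divide by $\binom Nk\ep^{N-k}$. For every Borel set $B$ we obtain
\begin{equation}\label{step1}
\frac kN\,\sigma_{\ep,k-1}(B)+\frac{N-k}{N}\,\ell+O(\ep)\ \ge\ c_\ep^{-1/N}\lambda(B),
\end{equation}
where $O(\ep)$ does not depend on $B$.

\smallskip
{\it Step 2. Use of minimal singularities.}
We claim that, for every $a>0$,
\begin{equation}\label{step2}
\limsup_{\ep\to0}\sigma_{\ep,k-1}(\{u_\ep>-a\})\le\ell .
\end{equation}
Fix $\delta,\eta\in(0,1)$. For $v\in\PSH(\theta_\delta)$ put
$$
\mathcal L(v)=\np{(\theta_\delta+dd^cv)\wedge T^{k-1}}\wedge\w^{N-k}.
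$$
If $v$ is bounded, this measure has mass $\Lambda=\alpha_\delta\cdot\{\np{T^{k-1}}\}\cdot\w^{N-k}$ by (P2). There is a constant $C$, independent of $\delta$, such that $\Lambda\le C$ and $\mathcal L(V)(X)\le\ell+C\delta$. Choose $R>a/\eta$, and set
$$
w=\max(V,V_\delta-R),\qquad
\psi=(1-\eta)w+\eta V_\delta-a,\qquad
G=\{V\le V_\delta-R\}.
$$
Both $w$ and $\psi$ are bounded and $\theta_\delta$-psh, $\psi\le-a$, and $\mathcal L(\psi)\ge(1-\eta)\mathcal L(w)$. Since $\mathcal L(w)=\mathcal L(V)$ outside $G$, we have $\mathcal L(w)(G)\ge\Lambda-\ell-C\delta$. On $G$ we have
$$
\psi=(V_\delta-R)+\eta R-a>V .
$$

Let $\ep<\delta$. Then $u_\ep\in\PSH(\theta_\delta)$, $\mathcal L(u_\ep)\ge\sigma_{\ep,k-1}$ and $u_\ep\le V_\ep$. Plurifine locality, applied to the bounded function $\max(u_\ep,\psi)$, gives
\begin{align*}
\Lambda&\ge\mathcal L(u_\ep)(\{u_\ep>\psi\})+\mathcal L(\psi)(\{u_\ep<\psi\})\\
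&\ge\sigma_{\ep,k-1}(\{u_\ep>-a\})+(1-\eta)\,\mathcal L(w)(\{V_\ep<\psi\}).
\end{align*}
As $\ep\downarrow0$, the sets $\{V_\ep<\psi\}$ increase to $\{V<\psi\}$, which contains $G$. Hence the left hand side of \eqref{step2} is at most
$$
\Lambda-(1-\eta)(\Lambda-\ell-C\delta)\le\ell+C\delta+C\eta .
$$
This proves the claim, since $\delta$ and $\eta$ are arbitrary.

\smallskip
{\it Step 3. Conclusion.}
We have $\sup_\ep\lambda(\{u_\ep\le-a\})\to0$ as $a\to\infty$. Otherwise there would be $\ep_j$ such that $\lambda(\{u_{\ep_j}\le-4^j\})$ is bounded below by a positive constant. The $u_{\ep_j}$ are $\theta_1$-psh and bounded in $L^1$, so $v=\sum_{j\ge1}2^{-j}u_{\ep_j}$ lies in $\PSH(\theta_1)$. Since $\{u_{\ep_j}\le-4^j\}\subset\{v\le-2^j\}$, the measure $\lambda$ would charge the pluripolar set $\{v=-\infty\}$.

Now take $B=\{u_\ep>-a\}$ in \eqref{step1}. Let $\ep\to0$, using \eqref{step2}, and then let $a\to\infty$. We obtain $\ell\ge c^{-1/N}\ell$, so that $c=1$.
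\end{proof}

The next lemma says that, in a metrically abundant class, the mass carried at bounded depth survives as $\ep\to0$.

\begin{lem}\label{usc}
Let $\alpha$ be metrically abundant. Let $\ep_j\downarrow0$, $u_j\in\PSH(\theta_{\ep_j})$ and $u\in\PSH(\theta)$, and suppose that $\limsup_ju_j\le u\le0$ at every point. Then, for every $a>0$,
$$
\limsup_{j\to\infty}\ \frac1{\alpha_{\ep_j}^N}
\int_{\{u_j>-a\}}\np{(\theta_{\ep_j}+dd^cu_j)^N}\ \le\ \fm(u).
$$
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$ and $R>a/\eta$. Put
$$
w=\max(u,V-R),\qquad \psi=(1-\eta)w+\eta V-a,
$$
and $G=\{u\le V-R\}\cap\{V>-\infty\}$. Then $\psi\in\PSH(\theta)$, $\psi\le-a$, and $\psi>u$ on $G$. The function $w$ has minimal singularities, so $\mu_w(X)=1$ by \ref{abs}. Since $\mu_w=\mu_u$ on $\{u>V-R\}$, we get
$$
\mu_\psi(G)\ge(1-\eta)^k\mu_w(G)\ge(1-\eta)^k(1-\fm(u)).
$$
The Monge--Amp\`ere mass of $\max(u_j,\psi)\in\PSH(\theta_{\ep_j})$ is at most $\alpha_{\ep_j}^N$. By plurifine locality and \eqref{tv},
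$$
\frac1{\alpha_{\ep_j}^N}\int_{\{u_j>-a\}}\np{(\theta_{\ep_j}+dd^cu_j)^N}
+\mu_\psi(\{u_j<\psi\})\le1+o(1).
$$
Each point of $G$ lies in $\{u_j<\psi\}$ for all large $j$. Thus $\liminf_j\mu_\psi(\{u_j<\psi\})\ge\mu_\psi(G)$ by Fatou's lemma. It remains to let $\eta\to0$.
\end{proof}

\subsection{Fibered total space}

Let $f:X\to Y$ be a surjective holomorphic map with connected fibers between compact K\"ahler manifolds, with $\dim Y=m$ and $\dim X=N=n+m$. Let $\alpha$ be a nef class on $X$, and let $\w_Y$ be a K\"ahler form on $Y$. We put
$$
\gamma=f^*\w_Y,\qquad\beta=\alpha+\{\gamma\}.
$$
If $m=0$, or if $n=0$ (in which case $\beta$ is big), Theorem \ref{rel-intro} is trivial or follows from \ref{abs}. So we assume $m,n\ge1$.

Let $Y^\circ$ be the set of regular values of $f$. For $y\in Y^\circ$, the numbers
$$
k=\nd(\alpha|_{X_y}),\qquad I_\ep=\int_{X_y}(\alpha+\ep\w)^n
$$
do not depend on $y$. A closed positive $(1,1)$-current $T$ on $X$ can be restricted to almost every fiber, and for $0\le p\le n$ we have
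\begin{equation}\label{fubini}
\int_X\np{T^p}\wedge\w^{n-p}\wedge\gamma^m
=\int_{Y^\circ}\Big(\int_{X_y}\np{(T|_{X_y})^p}\wedge\w^{n-p}\Big)\w_Y^m .
\end{equation}
Indeed, the corresponding local identity of measures is Fubini's theorem for smooth potentials. It extends to bounded potentials by Bedford--Taylor continuity along decreasing sequences, and to arbitrary ones by truncation.

\begin{setup}\label{CY}
(1) From now on, the symbols $\theta$, $\beta_\ep$, $V_\ep$, $V$ of \ref{nota} refer to the class $\beta$. Let $dv$ be a smooth positive volume form on $X$ of mass one. For $\ep>0$, Yau's theorem gives a K\"ahler form
$$
\Omega_\ep=\theta_\ep+dd^cu_\ep,\qquad\sup u_\ep=0,\qquad
\Omega_\ep^N=(\beta_\ep^N)\,dv .
$$
We put $r_\ep=\beta_\ep^N\big/\big(\binom NmI_\ep\big)$. Expanding $\beta_\ep^N=(\alpha+\ep\w+\{\gamma\})^N$ shows that $r_\ep\ge\int_Y\w_Y^m$.

(2) Let $U$ be a ball which is relatively compact in a chart $(t_1,\dots,t_m)$ of $Y^\circ$. Put $|dt|^2=(\sqrt{-1}\sum dt_i\wedge d\bar t_i)^m$. Over the chart we write
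$$
dv=\rho(y)\,dv_y\wedge|dt|^2,\qquad
(\Omega_\ep|_{X_y})^n=I_\ep\,h_\ep\,dv_y,
$$
where $dv_y$ is a volume form of mass one on $X_y$. Thus $\rho$ and $h_\ep$ are smooth and positive, and $\int_{X_y}h_\ep\,dv_y=1$.

(3) Choose smooth $(1,0)$-vector fields $\xi_i$ lifting $\partial/\partial t_i$. For a real $(1,1)$-form or current $S$, let $S^h$ be the Hermitian $m\times m$ matrix with entries $-\sqrt{-1}\,S(\xi_i,\bar\xi_j)$.
\end{setup}

The determinant of a positive Hermitian block matrix is at most the product of the determinants of its diagonal blocks. This gives $\Omega_\ep^N\le\binom Nm\det(\Omega_\ep^h)\,\Omega_\ep^n\wedge f^*|dt|^2$, that is,
\begin{equation}\label{fischer}
h_\ep\det\Omega_\ep^h\ge r_\ep\,\rho .
\end{equation}
Let $\mathsf H$ be a constant positive Hermitian matrix with $\det\mathsf H=1$, and let $\chi:X\to[0,1]$ be continuous. We have $\frac1m\tr(\mathsf H\Omega_\ep^h)\ge(r_\ep\rho/h_\ep)^{1/m}$. H\"older's inequality and $\int_{X_y}\chi h_\ep\,dv_y\le1$ then give
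\begin{equation}\label{holder}
\frac1m\int_{X_y}\chi\tr(\mathsf H\Omega_\ep^h)\,dv_y
\ge(r_\ep\rho(y))^{1/m}\Big(\int_{X_y}\chi\,dv_y\Big)^{1+1/m}.
\end{equation}

\begin{lem}\label{nd}
The limit $r=\lim_{\ep\to0}r_\ep$ exists, and $0<r<\infty$. In particular $\nd(\beta)=k+m$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{trace}
\int_{f^{-1}(U)}\tr\Omega_\ep^h\,dv\le C\int_X\Omega_\ep\wedge\w^{N-1}\le C' .
\end{equation}
So \eqref{holder} with $\chi=1$ shows that $r_\ep$ is bounded above. It is a rational function of $\ep$ and has a positive lower bound, hence it has a limit $r\in(0,\infty)$. The polynomials $\beta_\ep^N$ and $I_\ep$ therefore vanish to the same order at $\ep=0$. This means $N-\nd(\beta)=n-k$.
\end{proof}

\begin{thm}\label{relA}
The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha|_{X_y}$ is metrically abundant for a non-null set of $y\in Y^\circ$.
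\item[(ii)] $\alpha|_{X_y}$ is metrically abundant for almost every $y\in Y^\circ$.
\item[(iii)] $\beta$ is metrically abundant.
\end{itemize}
If they hold, then $\beta$ contains a closed positive current all of whose Lelong numbers vanish.
\end{thm}

\begin{proof}
The last assertion follows from \ref{abs}, and (ii) clearly implies (i). Let $T=\theta+dd^cV\in\beta$.

\smallskip
{\it Step 1. Restriction of $T$ to the fibers.}
Assume (i), and choose $U$ so that the points in (i) form a non-null subset $U_1$ of $U$. The functions
$$
g_\ep(y)=\int_{X_y}\big(|u_\ep|+\tr\Omega_\ep^h\big)\,dv_y
$$
are bounded in $L^1(U)$, by \eqref{trace} and the normalization $\sup u_\ep=0$. By Fatou's lemma, $\liminf_jg_{1/j}(y)<\infty$ for almost every $y\in U$. Also $V|_{X_y}\not\equiv-\infty$ for almost every $y$.

Fix $y\in U_1$ with these two properties. There are $a>0$ and $\ep_j\downarrow0$ with $g_{\ep_j}(y)<a/2$. The subset of $X_y$ on which $|u_{\ep_j}|+\tr\Omega_{\ep_j}^h<a$ has $dv_y$-measure at least $1/2$. On this subset, $h_{\ep_j}\ge r_{\ep_j}\rho(y)a^{-m}$ by \eqref{fischer}. Hence
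$$
\frac1{I_{\ep_j}}\int_{X_y\cap\{u_{\ep_j}>-a\}}\Omega_{\ep_j}^n
\ge\frac{r_{\ep_j}\,\rho(y)}{2a^m}.
$$
Since $u_{\ep_j}\le V_{\ep_j}\downarrow V$ at every point, we can apply \ref{usc} on $X_y$ with $u=V|_{X_y}$. We obtain $\fm(T|_{X_y})>0$.

\smallskip
{\it Step 2. Proof that {\rm(i)} implies {\rm(iii)}.}
By Step 1 and \eqref{fubini}, we have $\np{T^k}\wedge\gamma^m\ne0$. Therefore $\np{(T+\gamma)^{k+m}}\neq0$. The current $T+\gamma$ lies in $\alpha+2\{\gamma\}$, and this class has numerical dimension $k+m$ by \ref{nd} applied to $2\w_Y$. So $\alpha+2\{\gamma\}$ is metrically abundant. Condition (i) does not involve $\w_Y$, so we may replace $\w_Y$ by $\w_Y/2$. This gives (iii).

\smallskip
{\it Step 3. Proof that {\rm(iii)} implies {\rm(ii)}.}
By \ref{abs}, \eqref{tv} and (P5) with $b=2$, for all large $j$ there is $w_j\in\PSH(\theta_{1/j})$ with $V\ge\frac12w_j+\frac12V_{1/j}$. For almost every $y$, none of the $w_j$ is identically $-\infty$ on $X_y$. For such $y$, (P2) gives
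$$
\int_{X_y}\np{(T|_{X_y}+\w/j)^n}\ge2^{-n}I_{1/j}.
$$
Hence $\fm(T|_{X_y})\ge2^{-n}$ by \eqref{tv}.
\end{proof}

\subsection{Fibers of numerical dimension one}

We keep the notation of \ref{CY}. In the next proof, the fibers may carry no non-pluripolar mass at all, and the exact constant in \eqref{holder} is needed.

\begin{thm}\label{relB}
Suppose that $k\le1$. Suppose also that, for all $y$ in a non-null set $Y_1\subset Y^\circ$, the class $\alpha|_{X_y}$ contains a closed positive current all of whose Lelong numbers vanish. Then so does $\beta$.
\end{thm}

\begin{proof}
By \ref{relA}, we may assume that $\alpha|_{X_y}$ is not metrically abundant for almost every $y$. Then $k=1$, and for such $y$ every closed positive $S\in\alpha|_{X_y}$ has $\np S=0$. Let $T=\theta+dd^cu\in\beta$ be a weak limit of $\Omega_\ep$ along a sequence $\ep\to0$. We show that the Lelong numbers of $T$ vanish.

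\smallskip
{\it Step 1. Rigidity on the fibers.}
For $y$ as above, $\alpha|_{X_y}$ contains only one closed positive current. To see this, let $v_1,v_2\in\PSH(\theta|_{X_y})$ and $v=\log(e^{v_1}+e^{v_2})$. Then
$$
\theta+dd^cv\ge\frac{e^{v_1+v_2}}{(e^{v_1}+e^{v_2})^2}\,d(v_1-v_2)\wedge d^c(v_1-v_2)
$$
on $X_y$. This is a direct computation for smooth functions, and follows in general by local convolution and Fatou's lemma. The left hand side is carried by the null set $\{v=-\infty\}$, while the right hand side is absolutely continuous. So $v_1-v_2\in W^{1,1}$ has zero gradient, and it is constant.

It follows that $T|_{X_y}$ is defined and has vanishing Lelong numbers for almost every $y\in Y_1$. Lelong numbers do not decrease under restriction. Hence there is $y_1\in Y$ such that
\begin{equation}\label{y1}
\nu(T,x)=0\quad\text{for all }x\in X_{y_1}.
\end{equation}

\smallskip
{\it Step 2. Decomposition of $T$.}
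Put $T'=\np T=\mathbf 1_{\{u>-\infty\}}T$ and $T''=T-T'$. Both are closed and positive. By \eqref{fubini} with $p=1$, we have $T'\wedge\gamma^m=0$. Take local coordinates $(z,t)$ in which $f$ is the projection to $t$. By positivity, all coefficients of $T'$ involving $dz$ or $d\bar z$ vanish. By closedness, the other coefficients do not depend on $z$. As the fibers are connected,
$$
T'=f^*\tau\quad\text{on }f^{-1}(Y^\circ)
$$
for a closed positive current $\tau$ on $Y^\circ$. In particular, $\{T''\}|_{X_y}=\alpha|_{X_y}$ for $y\in Y^\circ$.

\smallskip
{\it Step 3. Lower estimate for $\tau$.}
Let $g\ge0$ be continuous with compact support in $U$. We multiply \eqref{holder} by $g\rho|dt|^2$, integrate, and pass to the limit:
$$
\frac1m\int_X(g\circ f)\,\chi\tr(\mathsf HT^h)\,dv
\ge\int_Ug\,(r\rho)^{1/m}\Big(\int_{X_y}\chi\,dv_y\Big)^{1+1/m}\rho\,|dt|^2 .
$$
Let $\chi$ run through continuous functions converging to $\mathbf 1_{\{u>-\infty\}}$ almost everywhere with respect to both $T\wedge\w^{N-1}$ and $dv$. By dominated convergence,
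$$
\frac1m\int_Ug\tr(\mathsf H\tau)\,\rho\,|dt|^2\ge\int_Ug\,(r\rho)^{1/m}\rho\,|dt|^2 ,
$$
where $\tau$ is identified with its matrix of coefficients. Thus $\frac1m\tr(\mathsf H\tau_\ac)\ge(r\rho)^{1/m}$ almost everywhere. Taking the infimum over a countable dense set of matrices $\mathsf H$, we get $\det\tau_\ac\ge r\rho$. This says that $\tau_\ac^m\ge r\,f_*dv$ on $Y^\circ$, and hence
\begin{equation}\label{tau}
\int_{Y^\circ}\tau_\ac^m\ge r .
\end{equation}

\smallskip
{\it Step 4. Bounding the Lelong numbers.}
Let $T_j''$ and $Z_j$ be given by (P6) for $T''$. By \eqref{y1}, $f(Z_j)$ is a proper analytic subset of $Y$. Fix $\ep>0$. For large $j$ we have $T_j''+\ep\w\ge0$, and so
$$
R_j=T'+T_j''+\ep\w
$$
is a closed positive current in $\beta_\ep$. Over $Y^\circ\setminus f(Z_j)$, the form $T_j''+\ep\w$ is smooth and has volume $I_\ep$ on each fiber. By (P1) and \eqref{tau},
\begin{align*}
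\int_X\np{R_j^N}
&\ge\binom Nm\int_{f^{-1}(Y^\circ\setminus f(Z_j))}(T_j''+\ep\w)^n\wedge f^*\tau_\ac^m\\
&\ge\binom NmI_\ep\,r=\frac r{r_\ep}\,\beta_\ep^N .
\end{align*}
Now \eqref{lelong} gives $\nu(R_j,x)\le C(1-r/r_\ep)^{1/N}$, with $C$ independent of $j$ and $\ep$. We have $\nu(R_j,x)\to\nu(T,x)$ as $j\to\infty$, and $r_\ep\to r$ as $\ep\to0$. Therefore $\nu(T,x)=0$.
\end{proof}

\section{Semi-positivity of the moduli part}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=M_0+M_1$, where $M_0$ is Lelong-zero (possibly zero), and $M_1$ is nef and satisfies (A) or (B). Let $\pi:X'\to X$ be a resolution which is an isomorphism over the smooth locus of $X$. Then $f$ and $f\circ\pi$ have the same fibers over $Y\setminus Q$.

Let $H$ be an ample $\BQ$-divisor on $Y$. We apply \ref{rel-intro} to $f\circ\pi$, the class $c_1(\pi^*M_1)$, and a K\"ahler form in $c_1(H)$. The resulting current is the curvature of a singular Hermitian metric, so $\pi^*(M_1+f^*H)$ is Lelong-zero. Hence $M+f^*H$ is Lelong-zero. We have
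$$
K_X+D+(M+f^*H)\sim_\BQ f^*(K_Y+L+H).
$$
Conditions (1)--(3) and the numbers $\delta_l$ involve neither $M$ nor $L$. So the moduli part of these data is $M_Y+H$, and it is nef by \ref{GT1}. As $H$ is arbitrary, $M_Y$ is nef.
\end{proof}

The next example is a family version of the ruled surface in \cite[Example 1.7]{DPS}. It shows that \ref{main} fails for general nef $M$, even if $M$ is semi-ample on all fibers over a divisor.

\begin{exmp}\label{ex1}
Let $Y$ be the Hirzebruch surface $\mathbb F_2$, with negative section $Z$ and fiber $A$. Since $H^1(Y,\CO_Y)=H^2(Y,\CO_Y)=0$, restriction gives $H^1(Y,\CO_Y(Z))\cong H^1(Z,\CO_Z(-2))=\BC$. Let $C$ be an elliptic curve, and let $q:C\times Y\to Y$ be the projection. Take an extension
$$
0\to q^*\CO_Y(A+Z)\to E\to q^*\CO_Y(A)\to0
$$
whose class in
$$
H^1(Y,\CO_Y(Z))\ \oplus\ \big(H^1(C,\CO_C)\otimes H^0(Y,\CO_Y(Z))\big)
$$
has both components non-zero.

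The second component vanishes on $C\times Z$. So $E|_{C\times Z}$ is the pull-back of the non-split extension of $\CO_{\BP^1}(1)$ by $\CO_{\BP^1}(-1)$, and it is trivial. On a curve not contained in $C\times Z$, the bundle $E$ is an extension of line bundles of non-negative degree. Thus $E$ is nef.

Let $X=\BP(E)$, with tautological divisor $\xi$ and projection $f:X\to Y$. Let $\Gamma\sim\xi-f^*(A+Z)$ be the section over $C\times Y$ defined by the quotient $q^*\CO_Y(A)$. We put $P=\Gamma$, $Q=0$, $D=-\Gamma$ and $M=3\xi$. Both $X$ and $\Gamma$ are smooth over $Y$, so (1) and (2) hold. For $y\notin Z$, the bundle $E_y=E|_{C\times\{y\}}$ is the non-split extension of $\CO_C$ by $\CO_C$. Hence $h^0(X_y,\Gamma)=h^0(C,E_y)=1$, which is (3). Finally, $K_{X/Y}\sim-2\xi+f^*(2A+Z)$ gives
$$
K_{X/Y}+D+M\sim f^*(3A+2Z).
$$
So $M_Y=3A+2Z$ and $M_Y\cdot Z=-1$, although $M$ is nef.
\end{exmp}

\begin{exmp}\label{ex2}
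Let $Y$ be the surface of \cite[Example 1.7]{DPS}. It contains a nef curve $\Gamma_0$ whose class contains no closed positive current other than $[\Gamma_0]$. Let $F$ be the ruled surface over an elliptic curve given by the sum of the trivial bundle and a non-torsion line bundle of degree zero. Let $\Gamma$ be one of its two disjoint sections. The divisor $\Gamma-K_F$ is Hermitian semi-positive, with $\kappa=0$ and $\nd=1$, and $h^0(F,\Gamma)=1$. On $X=F\times Y$, with projections $p$ and $f$, put
$$
D=-p^*\Gamma,\qquad M=p^*(\Gamma-K_F)+f^*\Gamma_0 .
$$
Then (1)--(4) and (A) hold, and $M_Y=\Gamma_0$ is not Lelong-zero. By \ref{GT1}, $M$ is not Lelong-zero either. Note also that $D$ is not effective on the fibers, and that $M$ is not relatively semi-ample.
\end{exmp}

\section{On finite generation of generalized canonical rings}

Let $(X,B+M)$ be a projective generalized klt pair with rational coefficients, in the sense of \cite[\S5]{GT}. If $\kappa(K_X+B+M)\le0$, its generalized canonical ring is finitely generated for trivial reasons. Otherwise we take a log resolution $\pi:X'\to X$ on which the nef part descends to a nef $\BQ$-divisor $M'$, and on which the Iitaka fibration of $K_X+B+M$ is a morphism $f:X'\to Y$ onto a smooth projective variety.

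\begin{thm}\label{fg}
Suppose that $M'$ satisfies {\rm(A)} or {\rm(B)} on a non-null set of smooth fibers of $f$. If $l(K_X+B+M)$ is Cartier for an integer $l>0$, then
$$
\bigoplus_{j\ge0}H^0\big(X,jl(K_X+B+M)\big)
$$
is a finitely generated $\BC$-algebra.
\end{thm}

\begin{proof}
Write $K_{X'}+B'_+-B'_-+M'=\pi^*(K_X+B+M)$, where $B'_+$ and $B'_-$ are effective without common components. Then $(X',B'_+)$ is klt and $B'_-$ is $\pi$-exceptional. A section ring is finitely generated if and only if one of its Veronese subrings is. So it suffices to treat a sufficiently divisible multiple of $J=K_{X'}+B'_++M'$.

Since $f$ is the Iitaka fibration of $J$, Kodaira's lemma gives $J\sim_\BQ f^*H+G$, where $H$ is an ample $\BQ$-divisor on $Y$ and $G\ge0$. For a small rational number $t>0$, the pair $(X',B'_++tG)$ is klt, and
$$
(1+t)J\sim_\BQ K_{X'}+(B'_++tG)+(M'+tf^*H).
$$
The divisor $M'+tf^*H$ is Lelong-zero by \ref{rel-intro}. The assertion follows from \ref{GT2}.
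\end{proof}

Taking $B=0$ and $M=-2K_X$, we obtain the following.

\begin{cor}
Let $X$ be a smooth projective variety with $-K_X$ nef and $\kappa(-K_X)>0$. Suppose that the pull-back of $-K_X$ is metrically abundant, for instance Hermitian semi-positive, on a non-null set of fibers of a smooth model of the anti-canonical Iitaka fibration. Then $\bigoplus_{j\ge0}H^0(X,-jK_X)$ is finitely generated.
\end{cor}

\begin{thebibliography}{DDL21}

\bibitem[Bo04]{Bo04}
S.~Boucksom, {\it Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004) 45--76.

\bibitem[BEGZ]{BEGZ}
S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, {\it Monge--Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205} (2010) 199--262.

\bibitem[CHLX]{CHLX}
G.~Chen, J.~Han, J.~Liu and L.~Xie, {\it Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

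\bibitem[DDL18]{DDL18}
T.~Darvas, E.~Di Nezza and C.~H.~Lu, {\it Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE {\bf 11} (2018) 2049--2087.

\bibitem[DDL21]{DDL21}
T.~Darvas, E.~Di Nezza and C.~H.~Lu, {\it The metric geometry of singularity types}, J. Reine Angew. Math. {\bf 771} (2021) 137--170.

\bibitem[D92]{D92}
J.-P.~Demailly, {\it Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992) 361--409.

\bibitem[DP]{DP}
J.-P.~Demailly and M.~P\u{a}un, {\it Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004) 1247--1274.

\bibitem[DPS]{DPS}
J.-P.~Demailly, Th.~Peternell and M.~Schneider, {\it Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. {\bf 3} (1994) 295--345.

\bibitem[Di]{Di}
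S.~Dinew, {\it An inequality for mixed Monge--Amp\`ere measures}, Math. Z. {\bf 262} (2009) 1--15.

\bibitem[Fil]{Fil}
S.~Filipazzi, {\it On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 21} (2020) 1187--1221.

\bibitem[FiS]{FiS}
S.~Filipazzi and R.~Svaldi, {\it On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma {\bf 11} (2023), Paper No. e33.

\bibitem[FT]{FT}
O.~Fujino and S.~Takayama, {\it Metric nefness of direct image sheaves under weakly semi-stable K\"ahler morphisms}, arXiv:2611.10391.

\bibitem[GT]{GT}
Y.~Gongyo and S.~Takayama, {\it On twisted Kawamata's semi-positivity and finite generation of generalized canonical rings}, arXiv:2404.07401.

\bibitem[GZ]{GZ}
V.~Guedj and A.~Zeriahi, {\it The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. {\bf 250} (2007) 442--482.

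\bibitem[HP]{HP}
C.~D.~Hacon and M.~P\u{a}un, {\it On the canonical bundle formula and adjunction for generalized Kaehler pairs}, arXiv:2404.12007.

\bibitem[Ha]{Ha}
K.~Hashizume, {\it Addendum: On generalized canonical bundle formula and boundedness of complements in complex analytic setting}, arXiv:2606.30983.

\bibitem[K85]{K85}
Y.~Kawamata, {\it Pluricanonical systems on minimal algebraic varieties}, Invent. Math. {\bf 79} (1985) 567--588.

\bibitem[K98]{K98}
Y.~Kawamata, {\it Subadjunction of log canonical divisors, II}, Amer. J. Math. {\bf 120} (1998) 893--899.

\bibitem[MR]{MR}
Ch.~Mourougane and F.~Russo, {\it Some remarks on nef and good line bundles on an algebraic variety}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 325} (1997) 499--504.

\bibitem[Po]{Po}
D.~Popovici, {\it Sufficient bigness criterion for differences of two nef classes}, Math. Ann. {\bf 364} (2016) 649--655.

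\bibitem[Vu]{Vu}
D.-V.~Vu, {\it Loss of mass of non-pluripolar products}, arXiv:2101.05483.

\bibitem[WN]{WN}
D.~Witt Nystr\"om, {\it Monotonicity of non-pluripolar Monge--Amp\`ere masses}, Indiana Univ. Math. J. {\bf 68} (2019) 579--591.

\bibitem[Yau]{Yau}
S.-T.~Yau, {\it On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978) 339--411.

\end{thebibliography}
\end{document}
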